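# Five shortest geodesics and the systole–diameter inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balacheff, Despré and Parlier proved that every closed orientable hyperbolic surface satisfies $4\cosh(\mathrm{sys}/2)\le 3\cosh(\mathrm{diam})-1$. We show that $3$ can be replaced by $\sqrt5$ and, with a different additive constant, by $2\sqrt6-3=1.898\ldots$. Both inequalities are strictly stronger than theirs on every surface. The proof uses characteristic numbers of $X\times X$ to find two points of the surface $X$ joined by five minimizing geodesics with controlled cyclic orders. We also treat variable curvature and higher dimensions.

## 1. Introduction

Let $X$ be a closed orientable hyperbolic surface of genus $g\ge2$. Write $\operatorname{sys}X$ for the length of a shortest non-contractible loop and $\operatorname{diam}X$ for the diameter.

### Previous results

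The bound $\operatorname{sys}X\le2\operatorname{diam}X$ is elementary. Sharpening a consequence of Bavard's inequalities [Ba], Balacheff, Despré and Parlier [BDP, Theorem 1.1] proved

$$4\cosh\frac{\operatorname{sys}X}{2}\le 3\cosh(\operatorname{diam}X)-1. \tag{0}$$

To my knowledge, this is the best known inequality between the two quantities. It gives $\operatorname{sys}X/\operatorname{diam}X<1.576$ in genus two. As $g\to\infty$, it gives

$$\operatorname{diam}X-\tfrac12\operatorname{sys}X\ge\log\tfrac43-o(1),\qquad \log\tfrac43=0.287\ldots$$

One can instead combine Bavard's bound $\operatorname{diam}X\ge\log g+\log(8\sqrt3/\pi)-o(1)$ with the large-genus bound $\operatorname{sys}X\le2\log g+2.409$ of Fortier Bourque and Petri [FP]. This gives a slightly smaller gap, about $0.28$.

The preprint [BM] announces $\operatorname{sys}X\le\frac43\log\operatorname{area}X$ in large genus, which would give much more in that range. I do not regard this as established. It is deduced from Proposition 3.3 of [BM], and that proposition with $f(x)=0.9\log x$ would give $\operatorname{sys}X\le1.1\log g+O(1)$. This contradicts the examples of Buser and Sarnak [BS].

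### New results

**Theorem A.** *Every closed orientable hyperbolic surface $X$ satisfies*

$$4\cosh\frac{\operatorname{sys}X}{2}\le \sqrt5\,\cosh(\operatorname{diam}X)-1 \tag{1}$$

*and*

$$4\cosh\frac{\operatorname{sys}X}{2}\le (2\sqrt6-3)\cosh(\operatorname{diam}X)+\frac{8\sqrt6-3}{15}. \tag{2}$$

A hyperbolic disk of radius $\operatorname{diam}X$ covers $X$, so comparing areas gives

$$\cosh(\operatorname{diam}X)\ge2g-1\ge3. \tag{3}$$

It follows that each of (1) and (2) is strictly stronger than (0) on every surface. Inequality (2) is the better of the two when $\cosh(\operatorname{diam}X)\ge6.25$, and in particular whenever $g\ge4$.

**Corollary.** *Let $X$ be as above, and put $\kappa=\log\frac{4}{2\sqrt6-3}\approx0.745$.*

1. *In every genus, $\operatorname{diam}X>\frac12\operatorname{sys}X+\frac23$.*
2. *In genus two, $\operatorname{sys}X/\operatorname{diam}X<1.363$.*
3. *As $g\to\infty$, we have $\operatorname{diam}X\ge\frac12\operatorname{sys}X+\kappa-o(1)$ and*
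$$\frac{\operatorname{sys}X}{\operatorname{diam}X}\le2\Big(1-\frac{\kappa-o(1)}{\log g}\Big).$$

The explicit ratio bound in [BDP, Corollary 4.1] has this last form with $\log\frac43$ in place of $\kappa$. The constant $\log\frac{16}{\pi}$ printed in its asymptotic expansion is a slip: the numerator contributes $\log\frac{12}{\pi}$, which must be subtracted.

The proof of (0) uses three minimizing geodesics between two points. Horja [H] proved that in negative curvature a pair of points realizing the diameter of a surface is joined by at least five. Our estimates also need control of the cyclic orders of the geodesics at the two ends.

Suppose five geodesic segments from $p$ to $q$ on an oriented surface have distinct directions at both ends. Label them $\gamma_0,\dots,\gamma_4$ in **counterclockwise** order at $p$. Let $\tau_i$ be the position of $\gamma_i$ in the **clockwise** order at $q$, counted from $\tau_0=0$. We call the permutation $\tau=\tau_1\tau_2\tau_3\tau_4$ of $\{1,2,3,4\}$ the *pattern*. A *descent* is an index $i\in\{1,2,3\}$ with $\tau_i>\tau_{i+1}$.

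**Theorem B.** *Let $X$ be a closed oriented surface of genus $g\ge2$ with a smooth metric of nonpositive curvature.*

1. *Some two points are joined by five minimizing geodesics whose pattern has at most one descent or equals $3142$.*
2. *Some two points are joined by five minimizing geodesics whose pattern is an even permutation.*

Part 1 leads to (1) and part 2 leads to (2). The points need not realize the diameter.

**Theorem C.** *Let $X$ be a closed Riemannian manifold of dimension $n\ge2$ with sectional curvature $K$. Then*

$$\sinh^2\frac{\operatorname{sys}X}{4}\le c\,\sinh^2\frac{\operatorname{diam}X}{2}$$

*holds with*

1. *$c=(2\sqrt6-3)/4$, if $X$ is an orientable surface of genus at least two and $-1\le K\le0$;*
2. *$c=(2n+1)/(4n)$, if $-1\le K<0$, with no orientability assumption.*

I do not claim that these constants are optimal. In particular, the results do not decide whether $\operatorname{sys}X/\operatorname{diam}X$ can approach $2$ on hyperbolic surfaces.

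## 2. Proof of Theorem B

We build two closed 2-forms on $M=X\times X$ from nearly minimizing geodesics. They adapt Kontsevich's formula for the Chern class of a bundle of polygons [K, §2]. The general idea of using cup products on $X\times X$ to obstruct choices of paths comes from topological and geodesic complexity [F, R].

### 2.1. Weights on nearly minimizing segments

A *segment* is a geodesic $\gamma:[0,1]\to X$, possibly constant. Write $\ell(\gamma)$ for its length, and put

$$v_1(\gamma)=\dot\gamma(0),\qquad v_2(\gamma)=-\dot\gamma(1).$$

We identify the space of segments with $TX$ by means of $v_1$. By the Cartan–Hadamard theorem, the endpoint map $\Pi:TX\to M$ is a smooth covering, and distinct segments with the same endpoints are not homotopic relative to their endpoints.

Fix $0<\varepsilon<\frac12\operatorname{sys}X$ and consider the open set

$$U_\varepsilon=\{\gamma:\ \ell(\gamma)<d(\gamma(0),\gamma(1))+\varepsilon\}.$$

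**Lemma 1.** *If two distinct segments in $U_\varepsilon$ both go from $p$ to $q$, then $d(p,q)>\frac12\operatorname{sys}X-\varepsilon>0$, and their directions are distinct at both ends.*

*Proof.* Together they form a non-contractible loop, so $\operatorname{sys}X<2d(p,q)+2\varepsilon$. If they had the same direction at one end, the longer would consist of the shorter and a nonconstant geodesic loop of length less than $\varepsilon$. Such a loop is non-contractible, which contradicts $\varepsilon<\operatorname{sys}X$. ∎

The minimizing segments form a compact subset of $U_\varepsilon$ that meets every fiber of $\Pi$. Choose a smooth nonnegative function that is compactly supported in $U_\varepsilon$ and positive on this subset. Dividing it by its sum over each fiber gives a smooth function $\rho\ge0$, compactly supported in $U_\varepsilon$, whose sum over every fiber is $1$.

Each point of $M$ has a connected neighborhood $V$ with finitely many disjoint smooth sections $\gamma_0,\dots,\gamma_k:V\to U_\varepsilon$ of $\Pi$ whose images contain all of $\operatorname{supp}\rho$ over $V$. Put $\rho_i=\rho\circ\gamma_i$. Then

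$$\sum_i\rho_i=1,\qquad\sum_i d\rho_i=0.$$

Since $\rho_i\ge0$, we also have $d\rho_i=0$ wherever $\rho_i=0$.

Fix $m\in\{1,2\}$. By Lemma 1, the cyclic order of the directions $v_m(\gamma_i)$ is constant on $V$. Number the sections counterclockwise in this order and define

$$\Omega_m=\sum_{0\le i<j\le k}d\rho_i\wedge d\rho_j. \tag{4}$$

Moving the index $0$ to the end changes this sum by $-2\,d\rho_0\wedge\sum_{j\ge1}d\rho_j=0$, so only the cyclic order matters. Segments of weight zero contribute nothing. Hence (4) defines a smooth closed 2-form on all of $M$.

### 2.2. The cohomology classes

The metric and the orientation make $TX$ a Hermitian line bundle. Let $T_m$ be its pullback to $M$ under the $m$-th projection, and put $e_m=c_1(T_m)$. Let $\delta\in H^2(M;\mathbb R)$ be Poincaré dual to the diagonal $\Delta$.

**Lemma 2.** $[\Omega_m]=\delta-e_m$.

*Proof.* We construct a line bundle with Chern class $e_m-\delta$, and then a connection on it with Chern form $-\Omega_m$.

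Let $W=\{(p,q):d(p,q)<\frac12\operatorname{sys}X-\varepsilon\}$. Over each point of $W$ there is exactly one segment $\gamma\in U_\varepsilon$, and it depends smoothly on the point. Thus $w=v_m(\gamma)$ is a smooth section of $T_m|_W$ that vanishes exactly on $\Delta$. Its derivative along $\Delta$ is $(\xi,\eta)\mapsto\pm(\eta-\xi)$, which is surjective and complex linear.

Form a Hermitian line bundle $L_m$ by gluing $T_m|_{M\setminus\Delta}$ to $W\times\mathbb C$, identifying $w/|w|$ with $1$. Choose a smooth positive function on $M\setminus\Delta$ that equals $|w|$ near $\Delta$. Multiplication by this function extends to a smooth bundle map $L_m\to T_m$, given near $\Delta$ by $1\mapsto w$. This is a section of $T_m\otimes L_m^{-1}$ whose zero set is $\Delta$, cut out transversally with its complex orientation. Therefore

$$c_1(L_m)=e_m-\delta.$$

On a neighborhood $V$ as above, each $\gamma_j$ defines a smooth unit section $\sigma_j=v_m(\gamma_j)/|v_m(\gamma_j)|$ of $L_m$. It extends over $\Delta$ because it equals $1$ over $W$. Let $\nabla^j$ be the unitary connection on $L_m|_V$ for which $\sigma_j$ is parallel.

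Write $\mathbf i=\sqrt{-1}$. For $i\ne j$, Lemma 1 gives a smooth function $\theta_{ij}:V\to(0,2\pi)$ with $\sigma_j=e^{\mathbf i\theta_{ij}}\sigma_i$. Set

$$\nabla=\sum_j\rho_j\nabla^j-\mathbf i\sum_{i\ne j}(\theta_{ij}-\pi)\,\rho_i\,d\rho_j.$$

This expression does not depend on the numbering, and segments of weight zero contribute nothing. So it defines a unitary connection on $L_m$ over all of $M$.

To compute its curvature, number the sections counterclockwise and put $\theta_0=0$ and $\theta_j=\theta_{0j}$ for $j\geq1$. Then

$$\nabla^j\sigma_0=-\mathbf i\,d\theta_j\,\sigma_0,\qquad \theta_{ij}-\pi=\theta_j-\theta_i-\pi\operatorname{sgn}(j-i).$$

Also $\sum_{i,j}(\theta_j-\theta_i)\rho_i\,d\rho_j=\sum_j\theta_j\,d\rho_j$. Hence

$$\nabla\sigma_0=-\mathbf i\Big[d\Big(\sum_j\rho_j\theta_j\Big)-\pi\sum_{i<j}(\rho_i\,d\rho_j-\rho_j\,d\rho_i)\Big]\sigma_0.$$

The curvature is therefore $F_\nabla=2\pi\mathbf i\,\Omega_m$, and $c_1(L_m)=[\frac{\mathbf i}{2\pi}F_\nabla]=-[\Omega_m]$. ∎

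Put $\chi=2-2g$. The standard intersection numbers on $X\times X$ are

$$\int_Me_m^2=0,\qquad\int_Me_1e_2=\chi^2,\qquad\int_M\delta e_m=\int_M\delta^2=\chi.$$

Lemma 2 now gives

$$\int_M(\Omega_1-\Omega_2)^2=-2\chi^2\ne0,\qquad\int_M(\Omega_1^2+\Omega_2^2)=-2\chi\ne0. \tag{5}$$

### 2.3. Reading off the patterns

Fix $(p,q)\in M$. Let $\gamma_0,\dots,\gamma_k$ be the segments of positive weight over $(p,q)$, numbered counterclockwise at $p$. For $1\le i<j\le k$, put $c_{ij}=1$ if $\gamma_0,\gamma_i,\gamma_j$ are in clockwise order at $q$, and $c_{ij}=0$ otherwise.

Start both cyclic orders in (4) at $\gamma_0$. The terms containing $d\rho_0$ sum to zero, so at $(p,q)$ we have

$$\Omega_1=\sum_{1\le i<j}d\rho_i\wedge d\rho_j,\qquad\Omega_2=\sum_{1\le i<j}(1-2c_{ij})\,d\rho_i\wedge d\rho_j.$$

For $I=\{i<j<l<n\}\subset\{1,\dots,k\}$, write $d\rho_I=d\rho_i\wedge d\rho_j\wedge d\rho_l\wedge d\rho_n$. Let $\tau^I$ be the pattern of $\gamma_0,\gamma_i,\gamma_j,\gamma_l,\gamma_n$. Expanding the square gives

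$$(\Omega_1-\Omega_2)^2=8\sum_I(c_{ij}c_{ln}-c_{il}c_{jn}+c_{in}c_{jl})\,d\rho_I. \tag{6}$$

In the same way, $\Omega_1^2=2\sum_Id\rho_I$. The same formula holds for $\Omega_2^2$, with each wedge product taken in counterclockwise order at $q$ starting after $\gamma_0$. Reversing four letters is an even permutation, so

$$\Omega_1^2+\Omega_2^2=2\sum_I(1+\operatorname{sgn}\tau^I)\,d\rho_I. \tag{7}$$

By (5) and (7), there are five segments in $U_\varepsilon$ with common endpoints and an even pattern.

By (5) and (6), there are also five segments in $U_\varepsilon$ with common endpoints whose pattern $\tau$ satisfies

$$c_{12}c_{34}-c_{13}c_{24}+c_{14}c_{23}\ne0, \tag{8}$$

where now $c_{ij}=1$ exactly when $\tau_i<\tau_j$. Suppose that $\tau$ has at least two descents. Then at most one of $c_{12},c_{23},c_{34}$ equals $1$, and so $c_{12}c_{34}=0$.

- If $c_{23}=0$, then (8) forces $\tau_1<\tau_3<\tau_2<\tau_4$. This pattern has only one descent, a contradiction.
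- If $c_{23}=1$, then $\tau_2<\tau_1$ and $\tau_4<\tau_3$. If also $\tau_1<\tau_4$, then $\tau=2143$, which violates (8). So $\tau_4<\tau_1$, and (8) forces $\tau_2<\tau_4<\tau_1<\tau_3$. That is, $\tau=3142$.

This proves both parts of Theorem B with segments in $U_\varepsilon$ in place of minimizing segments.

Finally, let $\varepsilon\to0$. For either part, pass to a subsequence along which the pattern is constant and the five segments converge in $TX$. This is possible because their lengths are bounded. The limits are minimizing and have common endpoints. They are distinct because $\Pi$ is locally injective. By Lemma 1 their directions are distinct at both ends, so the pattern is preserved in the limit. This proves Theorem B. ∎

## 3. The angle estimates

Fix real numbers $0<A\le B$ and $t>B-A$. Put $C=A+B$ and $E=B-A$, and define

$$T(a,b)=A\cos(a-b)-B\cos(a+b)=C\sin a\sin b-E\cos a\cos b,$$

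$$S=\{(a,b)\in(0,\pi)^2:\ T(a,b)\ge t\}.$$

The set $S$ is invariant under the two maps

$$(a,b)\mapsto(b,a),\qquad(a,b)\mapsto(\pi-a,\pi-b). \tag{9}$$

**Lemma 3.** *The set $S$ is convex.*

*Proof.* In the affine coordinates $u=a-b$, $v=a+b-\pi$, we have $T=A\cos u+B\cos v$. The square $(0,\pi)^2$ becomes $\{|u|+|v|<\pi\}$. If $|u|,|v|\le\pi$ and $T\ge t$, then

$$A(\cos u+\cos v)\ge t-(B-A)\cos v>0, \tag{10}$$

so $|u|+|v|<\pi$ holds automatically. Thus

$$S=\{u\in J,\ |v|\le h(u)\},\qquad h(u)=\arccos\frac{t-A\cos u}{B},$$

where $J=\{u\in[-\pi,\pi]:A\cos u\ge t-B\}$ is a possibly empty interval. It suffices to show that $h$ is concave.

In the interior of $J$, put $\lambda=\cos u$ and $\mu=\cos h(u)\in(-1,1)$. Differentiating twice gives

$$h''=-\frac{A\,N}{B^2(1-\mu^2)^{3/2}},\qquad N=B\lambda(1-\mu^2)+A\mu(1-\lambda^2).$$

By (10), $\lambda+\mu>0$. Since $A\lambda+B\mu=t>|B-A|$, we also have

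$$B(1-\mu)<A(1+\lambda),\qquad A(1-\lambda)<B(1+\mu).$$

If $\lambda,\mu\ge0$, then $N\ge0$. If $\lambda<0$, the first inequality gives $N\ge A(1+\lambda)(\lambda+\mu)\ge0$. If $\mu<0$, the second gives $N\ge B(1+\mu)(\lambda+\mu)\ge0$. So $h''\le0$. ∎

Now consider five segments $\gamma_0,\dots,\gamma_4$ from $p$ to $q$ with pattern $\tau$. For $i\ne j$, define $a_{ij},b_{ij}\in(0,\pi)$ as follows: $2a_{ij}$ is the counterclockwise angle from $\gamma_i$ to $\gamma_j$ at $p$, and $2b_{ij}$ is the clockwise angle from $\gamma_i$ to $\gamma_j$ at $q$.

**Proposition 4.** *Suppose that $(a_{ij},b_{ij})\in S$ for all $i\ne j$.*

1. *If $\tau$ has at most one descent or equals $3142$, then $4t\le\sqrt5\,C-E$.*
2. *If $\tau$ is even and $C\ge3E$, then $4t\le(2\sqrt6-3)C+\frac{8\sqrt6-3}{15}E$.*

*Proof.* Put $x_0=y_0=0$, and $x_i=a_{0i}$, $y_i=b_{0i}$ for $i\geq1$. Then $0<x_1<\dots<x_4<\pi$, the $y_i$ are ordered like the $\tau_i$, and

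$$(a_{ij},b_{ij})\equiv(x_j-x_i,\ y_j-y_i)\pmod\pi.$$

Along the cycle $0\to1\to2\to3\to4\to0$, the $a_{ij}$ sum to $\pi$. The $b_{ij}$ sum to $(1+\nu)\pi$, where $\nu$ is the number of descents. By convexity,

$$\big(\pi/5,\ (1+\nu)\pi/5\big)\in S. \tag{11}$$

*Part 1.* If $\nu\le1$, we use (11). If $\tau=3142$, averaging along the cycle $0\to2\to4\to1\to3\to0$ gives $(2\pi/5,\pi/5)\in S$. In both cases the claim follows from

$$T(\pi/5,\pi/5)\le T(\pi/5,2\pi/5)=\frac{\sqrt5\,C-E}{4}.$$

*Part 2.* We are free to choose which segment is called $\gamma_0$. Under this cyclic relabeling, the twelve even patterns form four classes:

$$\{1234\},\qquad\{4321\},$$
$$\{2143,\,2431,\,3241,\,4132,\,4213\},\qquad\{3412,\,1342,\,1423,\,2314,\,3124\}.$$

To check this, note that relabeling rotates the sequence of differences $(\tau_{i+1}-\tau_i \bmod 5)_{i\in\mathbb Z/5}$. For the four classes, these sequences are the rotations of $11111$, $44444$, $24342$ and $31213$ respectively. So it suffices to treat the first pattern in each class.

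**Patterns $1234$ and $4321$.** By (11),

$$4t\le4\,T(\pi/5,4\pi/5)=\frac{5-\sqrt5}{2}C+\frac{3+\sqrt5}{2}E.$$

The claimed bound exceeds this by at least $0.51C-1.52E$, which is positive because $C\ge3E$.

**Pattern $2143$.** Here $y_2<y_1<y_4<y_3$. Put

$$r=\frac{x_1+y_2+(\pi-x_4)+(\pi-y_3)}{4},\qquad s=\frac{x_2+y_1+(\pi-x_3)+(\pi-y_4)}{4}.$$

We average three groups of points of $S$, using the symmetries (9).

The pairs $(0,1),(0,2),(0,3),(0,4)$ give the points

$$(x_1,y_1),\quad(y_2,x_2),\quad(\pi-y_3,\pi-x_3),\quad(\pi-x_4,\pi-y_4).$$

Their average is $(r,s)$.

The pairs $(1,2)$ and $(3,4)$ give the four points $(z,\pi-z)$ with

$$z=x_2-x_1,\quad y_1-y_2,\quad x_4-x_3,\quad y_3-y_4.$$

Their average is $(s-r,\ \pi-(s-r))$.

The pairs $(4,1)$ and $(3,2)$ give the points

$$(\pi-x_4+x_1,\ \pi-y_4+y_1),\qquad(\pi-y_3+y_2,\ \pi-x_3+x_2).$$

Their average is $(2r,2s)$.

All three averages lie in $S$. Write $(P,Q)=(A,B)$, $\xi=\cos(s-r)$ and $\zeta=-\cos(s+r)$. Evaluating $T$ at the three averages gives

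$$t\le P\xi+Q\zeta,\qquad t\le P+Q-2P\xi^2,\qquad t\le Q-P+2P\xi^2-2Q\zeta^2. \tag{12}$$

**Pattern $3412$.** Replace $y_i$ by $\pi-y_i$ for $i\ge1$. This changes the pattern to $2143$ and each $b_{ij}$ to $\pi-b_{ij}$. The correspondingly reflected set $S$ is convex, is invariant under (9), and is defined by $B\cos(a-b)-A\cos(a+b)\ge t$. The preceding argument therefore gives (12) with $(P,Q)=(B,A)$.

**Conclusion from (12).** In both cases $P+Q=C$ and $Q-P=\pm E$. The second inequality in (12), and its sum with the third, give

$$P\xi^2\le\frac{C-t}{2},\qquad Q\zeta^2\le Q-t.$$

Put $\xi_0=(\sqrt6-1)/2$ and $\zeta_0=(\sqrt6-2)/2$. Insert $\xi\le\frac{\xi^2}{2\xi_0}+\frac{\xi_0}{2}$ and $\zeta\le\frac{\zeta^2}{2\zeta_0}+\frac{\zeta_0}{2}$ into the first inequality of (12). This yields

$$t\le\frac{\sqrt6+1}{10}(C-t)+\frac{\sqrt6-1}{4}P+\frac{\sqrt6+2}{2}(Q-t)+\frac{\sqrt6-2}{4}Q.$$

Multiplying by $40$ and collecting terms,

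$$12(7+2\sqrt6)\,t\le(9+24\sqrt6)\,C+(15+10\sqrt6)(Q-P).$$

Dividing by $3(7+2\sqrt6)$ gives

$$4t\le(2\sqrt6-3)\,C+\frac{8\sqrt6-3}{15}(Q-P).$$

Since $Q-P\le E$, the proof is complete. ∎

**Remark.** The coefficient $2\sqrt6-3$ in Proposition 4 cannot be lowered. Choose $0<r<s<\pi/2$ with $\cos(s-r)=\xi_0$ and $\cos(s+r)=-\zeta_0$, and take

$$(x_1,\dots,x_4)=(r,s,\pi-s,\pi-r),\qquad(y_1,\dots,y_4)=(s,r,\pi-r,\pi-s).$$

These angles have pattern $2143$, and $\min_{i\ne j}\sin a_{ij}\sin b_{ij}=(2\sqrt6-3)/4$.

## 4. Proofs of Theorem A and the Corollary

In this section $X$ is hyperbolic. The next lemma is a form of [BDP, Lemma 3.1]. We include a proof that covers all angles at once.

**Lemma 5.** *Let $\gamma,\gamma'$ be distinct segments of length $d$ from $p$ to $q$. Let $2a$ be the counterclockwise angle from $\gamma$ to $\gamma'$ at $p$, and $2b$ the clockwise angle from $\gamma$ to $\gamma'$ at $q$, with $a,b\in(0,\pi)$. Then*

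$$\cosh\frac{\operatorname{sys}X}{2}\le\cosh d\,\sin a\sin b-\cos a\cos b.$$

*Proof.* Identify the unit tangent bundle of $\mathbb H^2$ with $\mathrm{PSL}_2(\mathbb R)$. Moving forward by $d$ and turning counterclockwise by $\theta$ are right multiplication by

$$G=\begin{pmatrix}e^{d/2}&0\\0&e^{-d/2}\end{pmatrix}\qquad\text{and}\qquad R(\theta)=\begin{pmatrix}\cos\frac\theta2&\sin\frac\theta2\\-\sin\frac\theta2&\cos\frac\theta2\end{pmatrix}.$$

Follow $\gamma$, turn by $\pi-2b$, return along $\gamma'$, and turn by $\pi-2a$. This brings us back to the initial unit vector in $X$. The deck transformation of this non-contractible loop is therefore conjugate to $G\,R(\pi-2b)\,G\,R(\pi-2a)$.

Half the trace of this matrix is $\cosh d\sin a\sin b-\cos a\cos b$. Its absolute value is at least $\cosh(\operatorname{sys}X/2)>1$. The expression itself is greater than $-1$, so it is positive, and the lemma follows. ∎

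*Proof of Theorem A.* Put

$$t=\cosh\frac{\operatorname{sys}X}{2},\qquad C=\cosh(\operatorname{diam}X),\qquad A=\frac{C-1}{2},\qquad B=\frac{C+1}{2}.$$

Then $E=1<t$, and $C\ge3E$ by (3). Minimizing segments have length at most $\operatorname{diam}X$. So Lemma 5 shows that any five of them with common endpoints satisfy $(a_{ij},b_{ij})\in S$ for all $i\ne j$.

Part 1 of Theorem B and part 1 of Proposition 4 give (1). Part 2 of Theorem B and part 2 of Proposition 4 give (2). ∎

*Proof of the Corollary.* Write $h=\frac12\operatorname{sys}X$, $t=\cosh h$ and $D=\operatorname{diam}X$.

*Part 1.* Since $\sinh h\le t-\frac1{2t}$, we have

$$\cosh\big(h+\tfrac23\big)\le e^{2/3}t-\frac{\sinh(2/3)}{2t}<1.95\,t-\frac{0.35}{t}.$$

If $t\le3.25$, then $0.162t-0.35/t<0.447$, so (1) gives

$$\cosh D>1.788t+0.447>1.95t-0.35/t.$$

If $t\ge3.25$, then $0.156t+0.35/t>0.583$, so (2) gives

$$\cosh D>2.106t-0.583>1.95t-0.35/t.$$

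In both cases $D>h+\frac23$.

*Part 2.* By (1), $D\ge F(h)$, where $F(h)=\operatorname{arccosh}\big((4\cosh h+1)/\sqrt5\big)$. We have $F(h)>h$ and $F'(h)\le1$, so $h/F(h)$ is increasing. Jenni [J] proved that $\cosh h\le1+\sqrt2$ in genus two. Hence

$$\frac{\operatorname{sys}X}{\operatorname{diam}X}\le\frac{2\operatorname{arccosh}(1+\sqrt2)}{\operatorname{arccosh}\big((5+4\sqrt2)/\sqrt5\big)}<1.363.$$

*Part 3.* Inequality (2) gives $e^h\le e^{D-\kappa}+O(1)$, and $D\to\infty$ by (3). Thus $D\ge h+\kappa-o(1)$. An open disk of radius $h$ embeds in $X$, so comparing areas gives $h\le\log(4g-2)$. Therefore

$$\frac hD\le\frac{\log(4g-2)}{\log(4g-2)+\kappa-o(1)}=1-\frac{\kappa-o(1)}{\log g}.\qquad∎$$

## 5. Proof of Theorem C

**Lemma 6.** *Let $X$ be a closed manifold with $-1\le K\le0$. Suppose that two distinct segments of length $d$ from $p$ to $q$ make angles $\alpha,\beta\in(0,\pi]$ at $p$ and $q$. Then*

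$$\sinh^2\frac{\operatorname{sys}X}{4}\le\sin\frac\alpha2\,\sin\frac\beta2\,\sinh^2\frac d2.$$

*Proof.* By continuity, we can choose $d_1,d_2>0$ with $d_1+d_2=d$, and $L>0$, such that

$$\sin\frac\alpha2\,\sinh d_1=\sin\frac\beta2\,\sinh d_2=\sinh\frac L2.$$

Cut both segments at distance $d_1$ from $p$. This divides the non-contractible loop they form into two hinges. One has two sides of length $d_1$ and angle $\alpha$. The other has two sides of length $d_2$ and angle $\beta$.

By Toponogov's hinge comparison in the universal cover, each hinge is homotopic relative to its endpoints to a path of length at most $L$. Hence $\operatorname{sys}X\le2L$. Multiply the two expressions for $\sinh(L/2)$ and use $\sinh d_1\sinh d_2\le\sinh^2(d/2)$. ∎

*Proof of Theorem C.* Put $t=\sinh^2(\operatorname{sys}X/4)/\sinh^2(\operatorname{diam}X/2)>0$.

For part 1, take five minimizing segments with an even pattern, as given by Theorem B. By Lemma 6, $\sin a_{ij}\sin b_{ij}\ge t$ for all $i\ne j$. Proposition 4 with $A=B=\frac12$ gives $4t\le2\sqrt6-3$.

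For part 2, we use Horja's theorem [H]. It states that in a complete $n$-manifold with $K<0$, two points realizing a local maximum of the distance function on $X\times X$ are joined by at least $2n+1$ minimizing segments.

Take $2n+1$ such segments between two points realizing the diameter. Let $u_i$ and $w_i$ be their unit directions at the two ends. Since $|\sum u_i|^2+|\sum w_i|^2\ge0$, some pair $i\ne j$ satisfies

$$\cos\alpha+\cos\beta=\langle u_i,u_j\rangle+\langle w_i,w_j\rangle\ge-\frac1n.$$

For this pair, Lemma 6 gives

$$t\le\sin\frac\alpha2\,\sin\frac\beta2\le\frac{2-\cos\alpha-\cos\beta}{4}\le\frac{2n+1}{4n}.\qquad∎$$

## References

[Ba] C. Bavard, *Disques extrémaux et surfaces modulaires*, Ann. Fac. Sci. Toulouse Math. (6) 5 (1996), 191–202.

[BDP] F. Balacheff, V. Despré and H. Parlier, *Systoles and diameters of hyperbolic surfaces*, arXiv:2011.03455.

[BM] J. Benavides Luna and P. G. P. Murillo, *Systole and kissing number of closed hyperbolic surfaces*, arXiv:2611.24824.

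[BS] P. Buser and P. Sarnak, *On the period matrix of a Riemann surface of large genus*, Invent. Math. 117 (1994), 27–56.

[F] M. Farber, *Topological complexity of motion planning*, Discrete Comput. Geom. 29 (2003), 211–221.

[FP] M. Fortier Bourque and B. Petri, *Linear programming bounds for hyperbolic surfaces*, arXiv:2302.02540.

[H] P. Horja, *On the number of geodesic segments connecting two points on manifolds of non-positive curvature*, Trans. Amer. Math. Soc. 349 (1997), 5021–5030.

[J] F. Jenni, *Über den ersten Eigenwert des Laplace-Operators auf ausgewählten Beispielen kompakter Riemannscher Flächen*, Comment. Math. Helv. 59 (1984), 193–203.

[K] M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Comm. Math. Phys. 147 (1992), 1–23.

[R] D. Recio-Mitter, *Geodesic complexity of motion planning*, arXiv:2002.07693.
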